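\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Eigenpolynomials of Dunkl-type operators]
{Orthogonal polynomial eigenfunctions of Dunkl-type operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all orthogonal polynomials that are eigenfunctions, with distinct
eigenvalues, of a differential operator of Dunkl type. The operator may have any
order, the reflection may be replaced by a rotation of any finite order, and no
positivity is assumed. The weights are the pull-backs of the classical weights
under a polynomial mapping, modified by zeros and masses above the end points.
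We also obtain a limit of the big $q$-Jacobi polynomials at every root of unity,
with an explicit weight on a star of intervals. For operators with one
reflection we list all the positive measures.
\end{abstract}

\maketitle

\section{Introduction}

Vinet and Zhedanov showed in \cite{VZ_big} that the big $q$-Jacobi polynomials
have a nontrivial limit at $q=-1$. The resulting big $-1$ Jacobi polynomials have
an explicit weight on $[-1,-c]\cup[c,1]$. They are ``classical'' in the sense that
\begin{equation}\label{eig}
LP_n(x)=\lambda_nP_n(x),\qquad n=0,1,2,\dots,
\end{equation}
where $L$ is of first order in the derivative and involves the reflection
$Rf(x)=f(-x)$.

In this paper we determine all the orthogonal polynomials with a property of this
kind. Let $\zeta$ be a primitive $N$-th root of unity and
$R_\zeta f(x)=f(\zeta x)$. By an operator of Dunkl type we mean
\begin{equation}\label{dunkl}
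L=\sum_{k=0}^m\sum_{l=0}^{N-1}a_{kl}(x)\frac{d^k}{dx^k}R_\zeta^{\,l}.
\end{equation}
Both $m$ and $N$ are arbitrary, and orthogonality refers to any complex functional
with nonzero Hankel determinants. Theorem \ref{main} gives a necessary and
sufficient condition for \eqref{eig} to hold with distinct eigenvalues. The weight
must be $\rho(x)\omega(\Theta(x))$, where $\omega$ is a classical weight,
$\Theta=ax^{N'}+b$ with $N'\mid N$, and the polynomial $\rho$ vanishes only above
the singular points of $\omega$. Masses may be added above those end points at which the exponent of
$\omega$ is an integer. The theorem in fact covers a wider class of operators, in
which $x^N$ is replaced by an arbitrary polynomial.

The earlier classification with a reflection is \cite{VZ_Bochner}. It treats
$m=1$, $N=2$ and a positive weight, and it leaves the second order open. Beyond the
first order, individual families are known. They include the Chihara and $-1$
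Meixner--Pollaczek polynomials \cite{GVZ,PVZ}, the $-1$ Krall--Jacobi polynomials
\cite{VYZ} and the sieved Jacobi polynomials \cite{VZ_sieved}. The last paper asks
for the most general Dunkl-type operators with orthogonal polynomial
eigenfunctions. The quadratic decomposition behind several of these families is
examined in \cite{CG}.

The case $N=1$ is the Bochner--Krall problem. It was solved for compactly supported
measures by Kwon and Lee \cite{KL}, and recently in general by Castillo and Shapiro
\cite{CS}, who also treat three-term recurrences without orthogonality. We do not
use these results, and we recover the orthogonal case. For $N=1$, the local
estimates of Section \ref{nec} correspond to bounds on the leading coefficient of
$L$ found in \cite{CS}. For $N>1$ that coefficient is a matrix which may be
singular, and an index formula takes its place.

We begin by extending the limit of \cite{VZ_big} to every root of unity, and we end
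with the list of positive measures for $N=2$. Our classification concerns the
polynomials. We do not determine the least order of $L$ for each family.

\section{Big $q$-Jacobi polynomials in the limit $q^N=1$}\label{lim}

Write $(x;q)_n=(1-x)(1-qx)\cdots(1-q^{n-1}x)$. The monic big $q$-Jacobi
polynomials are proportional to
${}_3\varphi_2(q^{-n},abq^{n+1},x;aq,cq;q,q)$. They satisfy \cite{KLS}
\[
P_{n+1}+(1-A_n-C_n)P_n+A_{n-1}C_nP_{n-1}=xP_n,
\]
where $C_0=0$ and
\begin{align*}
A_n&=\frac{(1-aq^{n+1})(1-abq^{n+1})(1-cq^{n+1})}{(1-abq^{2n+1})(1-abq^{2n+2})},\\
C_n&=-acq^{n+1}\frac{(1-q^n)(1-abc^{-1}q^n)(1-bq^n)}{(1-abq^{2n})(1-abq^{2n+1})}.
\end{align*}
They are eigenfunctions, with eigenvalues $q^{-n}+abq^{n+1}$, of the operator
\begin{multline*}
Hf(x)=(1+abq)f(x)+\frac{aq(x-1)(bx-c)}{x^2}\bigl(f(qx)-f(x)\bigr)\\
+\frac{(x-aq)(x-cq)}{x^2}\bigl(f(x/q)-f(x)\bigr).
\end{multline*}

Let $N\ge2$, $j=\lfloor N/2\rfloor$, $k=N-j$, $\alpha,\beta>-1$ and $0<c<1$. Put
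\begin{equation}\label{par}
q=\zeta e^{\epsilon},\qquad a=\zeta^je^{\epsilon\alpha},\qquad
b=\zeta^ke^{\epsilon\beta},
\end{equation}
and let $\epsilon\to0$. Limits of this kind go back to the sieved polynomials
\cite{AAA}; the finite systems obtained by setting $q=\zeta$ directly appear in
\cite{SZ}. The numerator and the denominator of $A_n$ both have a simple zero at
$\epsilon=0$ when $n\equiv-1$ or $k-1\pmod N$, and neither vanishes otherwise. The
same holds for $C_n$, $n\ge1$, with the residues $0$ and $j$. Hence these
coefficients have finite nonzero limits, and the $P_n$ converge to orthogonal
polynomials $P_n^{(\zeta)}$.

To find an operator we divide a Chebyshev polynomial in $H$ by a power of
$\epsilon$; compare the divided polynomials of \cite{BGV}. The sum $z^M+(abq/z)^M$
is a polynomial in $z+abq/z$. The same polynomial in $H$ is an operator $H_M$ with
eigenvalues $q^{-nM}+(abq^{n+1})^M$. The coefficient of $\epsilon^i$ in the Taylor
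expansion of $H_M$ has the form \eqref{dunkl} with $m\le i$. The eigenvalues of
$(N\epsilon)^{-2}\bigl(H_N-1-(abq)^N\bigr)$ converge to
\begin{equation}\label{ev2}
\lambda_n=n(n+\alpha+\beta+1).
\end{equation}
The eigenbasis also converges, so this operator converges on every polynomial. Its
limit is therefore a Taylor coefficient, of order at most two. For even $N$, the
same argument applied to $-2(N\epsilon)^{-1}H_{N/2}$ gives a first order operator
with
\begin{equation}\label{ev1}
\lambda_n=(-1)^n(2n+\alpha+\beta+1).
\end{equation}

It remains to find the weight. Let $u_q$ be the orthogonality functional with
$u_q(1)=1$. Then
\begin{equation}\label{qmom}
u_q\bigl((x;q)_n\bigr)=\frac{(aq;q)_n(cq;q)_n}{(abq^2;q)_n},
\end{equation}
because by the $q$-Chu--Vandermonde sum the functional with these values
annihilates $P_n$ for $n\ge1$. The limits $m_n$ of \eqref{qmom} thus obey
\begin{gather}
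(1-\zeta^{n+2})m_{n+1}=(1-\zeta^{j+n+1})(1-c\zeta^{n+1})m_n,\label{m1}\\
m_{Nl}=m_0\,(1-c^N)^l\prod_{i=0}^{l-1}\frac{\alpha+k+Ni}{\alpha+\beta+N+Ni}.\label{m2}
\end{gather}
These relations determine the sequence from $m_0$. Indeed, \eqref{m1} leads forward
from $m_{Nl}$ to $m_{Nl+N-2}$ and backward from $m_{Nl+N}$ to $m_{Nl+N-1}$.

Let $\mathcal C$ be the union of the $N$ segments running from $c\zeta^l$ to
$\zeta^l$, and put
\begin{equation}\label{wstar}
w(x)=(\zeta^kx;\zeta)_j\,(x/c;\zeta)_k\,(1-x^N)^{(\alpha-j)/N}(x^N-c^N)^{(\beta-k)/N}.
\end{equation}
One has $(x-\zeta^j)(x-c)w(\zeta x)=\zeta^j(x-1)(\zeta^kx-c)w(x)$. The substitution
$x\to\zeta x$ therefore gives
\[
\int_{\mathcal C}\Bigl[\zeta^{j+2}(x-1)(\zeta^kx-c)f(\zeta x)
-(x-\zeta^{j+1})(x-c\zeta)f(x)\Bigr]w(x)\frac{dx}{x}=0 .
\]
For $f=(x;\zeta)_n$ this says that the numbers
$\int_{\mathcal C}(x;\zeta)_nw\,dx$ satisfy \eqref{m1}. Next,
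$(x;\zeta)_{Nl}=(1-x^N)^l$. In the integral of $(1-x^N)^lw$, only the term
$x^{N-1}$ of the polynomial $(\zeta^kx;\zeta)_j(x/c;\zeta)_k$ contributes. Its
coefficient is nonzero, since this polynomial has degree $N$ and its zeros add up to
$(1-c)(\zeta+\dots+\zeta^j)$. The beta integral in $x^N$ now gives \eqref{m2} with
$m_0\ne0$. We have proved the following.

\begin{theorem}\label{root}
For every $N\ge2$, the limit \eqref{par} yields polynomials $P^{(\zeta)}_n$ that are
orthogonal on $\mathcal C$ with the weight \eqref{wstar}. They are eigenfunctions of
a Dunkl-type operator of order at most two with the eigenvalues \eqref{ev2}. For even
$N$ they are eigenfunctions of a first order one with the eigenvalues \eqref{ev1}.
\end{theorem}

The case $N=2$ gives the polynomials, the weight and the spectrum of \cite{VZ_big}.

\section{Polynomial mappings and operators of Dunkl type}

A functional $u$ on $\C[x]$ is \emph{regular} if it has monic orthogonal polynomials
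$P_n$ with $u(P_n^2)\ne0$ for all $n$. The form $u(f_1f_2)$ is then nondegenerate, and
consecutive $P_n$ are coprime.

Fix a polynomial $\theta$ of degree $N\ge1$ and put $y=\theta(x)$, $\partial=d/dy$.
The monomials $1,x,\dots,x^{N-1}$ form a basis of $\C[x]$ over $\C[y]$, of $\C(x)$
over $\C(y)$, and of $\C((1/x))$ over $\C((1/y))$. Multiplication by a function of
$x$ thus becomes an $N\times N$ matrix depending on $y$.

We call a linear map $L$ of $\C[x]$ a \emph{$\theta$-operator} if
\begin{equation}\label{adc}
\ad_y^{m+1}L=0\quad\text{for some }m,\qquad\text{where }\ad_yL=yL-Ly .
\end{equation}
This is an ad-condition in the sense of \cite{DG}. Every linear map between free
$\C[y]$-modules of finite rank is uniquely a possibly infinite sum
$\sum M_k(y)\partial^k$ with polynomial matrices $M_k$. Condition \eqref{adc} says
that this sum stops at $k=m$. Note also that a differential operator with
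coefficients in $\C((1/y))$ which preserves polynomials has polynomial coefficients.
To see this, apply it to $1,y,y^2,\dots$ in turn.

For $\theta=x^N$, the $\theta$-operators are exactly the operators \eqref{dunkl}
that preserve polynomials. Indeed, $R_\zeta$ commutes with $y$, and the coordinates
of $f$ in our basis are $N^{-1}x^{-i}\sum_l\zeta^{-il}R_\zeta^lf$. Taking for $\theta$ a
Chebyshev polynomial covers the dihedral operators of \cite{VZ_sieved}.

Introduce the $\C[y]$-linear map
\[
\tau(f)(y)=\sum_{\theta(x)=y}\frac{f(x)}{\theta'(x)} .
\]
Up to a nonzero constant, $\tau(f)$ is the coordinate of $f$ along $x^{N-1}$. The matrix
$\tau(x^{i+i'})$, $0\le i,i'<N$, is constant and invertible. If $\res$ denotes the
coefficient of the power $-1$, then
\begin{equation}\label{res}
\res_xF=\res_y\tau(F),\qquad F\in\C((1/x)),
\end{equation}
as one checks on the elements $x^iy^k$.

The following table lists four functionals $v$ on $\C[y]$. Up to a factor, each is
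the only solution of $v(\sigma f'+\psi f)=0$, and its formal weight $\omega$
satisfies $(\sigma\omega)'=\psi\omega$.
\[
\begin{array}{l|c|c|c|c}
&\sigma&\psi&\omega&v(y^n)\\ \hline
\text{Jacobi}&y(y-1)&(\alpha+\beta+2)y-\alpha-1&y^\alpha(1-y)^\beta&
\frac{\Gamma(n+\alpha+1)}{\Gamma(n+\alpha+\beta+2)}\\[3pt]
\text{Laguerre}&-y&y-\alpha-1&y^\alpha e^{-y}&\Gamma(n+\alpha+1)\\[3pt]
\text{Bessel}&y^2&(\alpha+2)y+1&y^\alpha e^{-1/y}&\frac{(-1)^n}{\Gamma(n+\alpha+2)}\\[3pt]
\text{Hermite}&-1&2y&e^{-y^2}&\int_{\mathbb R}y^ne^{-y^2}dy
\end{array}
\]
The parameters are complex. In the first two rows \emph{each exponent is either zero
or not an integer}; positive integer exponents will be carried by the factor $\rho$
below. Let $\Sigma$ be the set of zeros of $\sigma$. Let $\Sigma_0\subset\Sigma$ be
the set of Jacobi or Laguerre end points at which the exponent is zero.

We say that $u$ is \emph{of Krall type over $\theta$} if
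\begin{equation}\label{krall}
u(f)=v\bigl(\tau(\rho f)\bigr)+\nu(f),
\end{equation}
where
\begin{itemize}
\item $v$ is taken from the table;
\item $\rho(x)$ is a nonzero polynomial whose zeros lie in $\theta^{-1}(\Sigma)$;
\item $\nu$ is a finite combination of values and derivatives at points of
$\theta^{-1}(\Sigma_0)$.
\end{itemize}
The first term is the regularized integral of $f$ against the weight
$\rho(x)\omega(\theta(x))$, taken over the preimage of the contour of $v$.

\begin{theorem}\label{main}
Let $\theta$ be a nonconstant polynomial and let $u$ be regular. The following are
equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{eig} holds for some $\theta$-operator $L$ with pairwise
distinct eigenvalues $\lambda_n$.
\item[(ii)] Equation \eqref{eig} holds for some $\theta$-operator $L$, and no value
occurs infinitely often among the $\lambda_n$.
\item[(iii)] $u$ is of Krall type over some polynomial $\Theta$ with
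$\theta\in\C[\Theta]$.
\end{enumerate}
\end{theorem}

Some restriction on the eigenvalues is needed, since $RP_n=(-1)^nP_n$ for every even
weight. Clearly (i) implies (ii). We prove (ii)$\Rightarrow$(iii) in Section
\ref{nec} and (iii)$\Rightarrow$(i) in Section \ref{suf}.

\section{An index formula for matrix differential operators}

Let $T$ be an $N\times N$ matrix over $\C[y][\partial]$, and let $T^*$ be its formal
adjoint. The rank $r$ of $T$ is the dimension over $\C(y)$ of the differential module
defined by the system $Tz=0$.

We use the following standard facts for systems of finite rank \cite[Ch.~1--3]{PS}.
There are at most $r$ independent solutions in any differential field extension with
constants $\C$. At a point $a\in\C\cup\{\infty\}$, with local parameter $t$, the
formal solutions have $r$ exponential factors $e^{\varphi_1},\dots,e^{\varphi_r}$.
The $\varphi_i$ are polynomials without constant term in a fractional power of $1/t$.
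The irregularity is $i_a=\sum\deg\varphi_i$, with degrees taken in $1/t$ and
$\deg0=0$. In an exact sequence of modules, the multiset of the $\varphi_i$ for the
middle term is the union of those for the outer terms. For a scalar operator, passing
to the adjoint changes the sign of each $\varphi_i$.

The next lemma is a form of Malgrange's index formula \cite{Mal}. The index is
$\dim\ker-\dim\operatorname{coker}$.

\begin{lemma}\label{index}
Suppose that the kernel of $T$ in $\C[y]^N$ is finite dimensional. Then $r$ is
finite, and $T$ has finite indices $\chi$ on $\C[y]^N$ and $\chi_a$ on
$\C[[y-a]]^N$. The adjoint $T^*$ has the same $r$ and $\chi_a$, and opposite
$\varphi_i$. Moreover,
\begin{equation}\label{EP}
\sum_{a\in\C}(r-\chi_a+i_a)+i_\infty=r-\chi .
\end{equation}
\end{lemma}

\begin{proof}
Let first $T=\sum_{k\le r}c_k\partial^k$ be scalar, with $c_r\neq0$. Its action on
high powers of $y$ and of $y-a$ gives
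\[
\chi=-\max_k(\deg c_k-k),\qquad \chi_a=\max_k(k-\ord_ac_k).
\]
These numbers are the same for $T^*$. The Newton polygon gives
$i_a=\chi_a-r+\ord_ac_r$ and $i_\infty=r-\chi-\deg c_r$. So \eqref{EP} reduces to
$\sum_a\ord_ac_r=\deg c_r$.

The numbers $r,\chi,\chi_a$ and the multisets of the $\varphi_i$ are additive over
products, and over the diagonal of a triangular matrix. Since $\C[y][\partial]$ is an
Ore domain, Gaussian elimination gives $UT=T'$. Here $T'$ is upper triangular, and $U$
is a product of permutation matrices and of triangular matrices with nonzero diagonal
entries.

The kernel of $T'$ in $\C[y]^N$ is finite dimensional, so its diagonal entries are
nonzero. Indeed, if the $k$-th were the first to vanish, $T'$ would map $\C[y]^k$ to
$\C[y]^{k-1}$ with finite index on the first $k-1$ components, and the kernel would be
infinite dimensional. The lemma thus holds for $U$ and $T'$, and by additivity for $T$.
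\end{proof}

\section{The weight function of the polynomial eigenfunctions}\label{nec}

Assume (ii). Since $L$ is diagonal in an orthogonal basis,
$u(Lf_1\cdot f_2)=u(f_1\cdot Lf_2)$.

\subsection{Choice of the mapping}
Let $\mathcal F$ be the algebra generated by $x$ and $L$; compare the Fourier algebras
of \cite{CY}. Each $M\in\mathcal F$ is a $\theta$-operator and has an adjoint
$M^\dagger\in\mathcal F$ with respect to $u$. Let $\mathcal F_0$ consist of the
elements commuting with $y$.

The $\C(y)$-span $\mathcal B$ of $\mathcal F_0$ acts on $\C(x)$ and contains all
multiplications. Its commutant is therefore a field between $\C(y)$ and $\C(x)$. By
L\"uroth's theorem this field is $\C(\Theta)$, where $\Theta$ is a polynomial and
$\theta=\phi(\Theta)$ for a polynomial $\phi$. Since $\C(x)$ is a simple
$\mathcal B$-module, the density theorem gives
\begin{equation}\label{dens}
\mathcal B=\operatorname{End}_{\C(\Theta)}\C(x).
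\end{equation}

We claim that $L$ is a $\Theta$-operator. Write $\ad_\theta=\Phi\,\ad_\Theta$, where
$\Phi$ is the divided difference of $\phi$ evaluated at left and right multiplication
by $\Theta$. Then $\Phi^{m+1}$ annihilates $L'=\ad_\Theta^{m+1}L$. Suppose $L'\ne0$,
and let $M$ be the last nonzero term of the sequence $\ad_\theta^kL'$. Then
$M\in\mathcal F_0$, so $M$ commutes with $\Theta$. Hence
$0=\Phi^{m+1}M=\phi'(\Theta)^{m+1}M$, a contradiction.

We now rename $\Theta$ as $\theta$, and let $m$ be the exact order of $L$ in
$\partial$. We have $m\ge1$, since otherwise $\lambda_{n+N}=\lambda_n$.

\subsection{The Stieltjes function}
Put $S=\sum_nu(x^n)x^{-n-1}$, so that $u(f)=\res_x(fS)$. This series is not rational,
because $u$ is nondegenerate.

By \eqref{dens}, $\mathcal F_0$ contains $M=\pi(y)\tau$ for some polynomial
$\pi\ne0$. Choose a polynomial $f_1$ with $\pi_1=M^\dagger f_1\ne0$. Then
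$u(\pi_1f)=u(f_1\pi\,\tau(f))$ depends only on $\tau(f)$. By \eqref{res}, $\pi_1S$
differs by a polynomial from an element of $\C((1/y))$. Thus
\begin{equation}\label{S}
S=\rho(x)s(y)+Q(x),\qquad \rho,Q\in\C(x),\quad \rho\ne0,\quad s\in\C((1/y)),
\end{equation}
and $s$ is not rational.

Let $L^*$ be the adjoint of $L$ for the form $\res_x(F_1F_2)$. By \eqref{res}, it is
conjugate by a constant matrix to the usual formal adjoint. The symmetry of $L$ says
that $L^*(Sf)-SLf$ is a polynomial for every polynomial $f$. In other words,
\begin{equation}\label{key}
L^*S-SL=K,\qquad\text{where $K$ has polynomial coefficients.}
\end{equation}

Write $L^*\rho=\sum D_k\partial^k$ and $\rho L=\sum E_k\partial^k$ with rational
matrices $D_k,E_k$, so that $D_m\ne0$. The coefficient of $\partial^m$ in \eqref{key}
shows that $s(D_m-E_m)$ is rational, and hence $D_m=E_m$. The next coefficient shows
that $ms'D_m+s(D_{m-1}-E_{m-1})$ is rational. Therefore
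\begin{equation}\label{ode}
s'=gs+h,\qquad g,h\in\C(y).
\end{equation}

Use \eqref{ode} to eliminate the derivatives of $s$ from \eqref{key}. The result has
the form $sX+Y=0$ with rational operators $X,Y$, so $X=Y=0$. Consequently
\emph{\eqref{key} remains true when $s$ is replaced in \eqref{S} by any solution of
\eqref{ode} in a differential extension of $\C(y)$}. Subtracting two such identities gives
\begin{equation}\label{sym}
L^*w=wL,\qquad w=\rho\,\omega,\quad \omega'=g\omega .
\end{equation}

For $a\in\C$ put $t=y-a$ and
\[
\cO_a=\C[[t]]\otimes_{\C[y]}\C[x]\cong\C[[t]]^N .
\]
This is the product of the rings of formal power series at the points of
$\theta^{-1}(a)$.

\begin{lemma}\label{poles}
If $Z\in\cO_a[1/t]$ and $L^*Z-ZL$ has polynomial coefficients, then $Z\in\cO_a$.
\end{lemma}

\begin{proof}
The ideal $I=\{f\in\C[x]:Zf\in\cO_a\}$ is nonzero and invariant under $L$. If
$P_n\notin I$, then $\lambda_n$ is an eigenvalue of $L$ on the finite dimensional
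space $\C[x]/I$. By (ii), $P_n\in I$ for all large $n$. Consecutive $P_n$ are coprime,
so $1\in I$.
\end{proof}

\subsection{Normalization}
Let $\Sigma_1$ be the set of $a\in\C$ at which $\omega'=g\omega$ has no nonzero solution
in $\C((t))$. At such a point $g$ has either a multiple pole or a simple pole with
noninteger residue, and $\partial-g$ is bijective on $\C((t))$. Let $\Sigma_0$ be the
set of the remaining points at which \eqref{ode} has no solution in $\C((t))$. Put
$\Sigma=\Sigma_0\cup\Sigma_1$. This is a finite set, and the notation will turn out to
agree with that of the table.

We may replace $s$ by $r_1s+r_2$, with $r_1,r_2\in\C(y)$ and $r_1\neq0$, adjusting
$\rho$ and $Q$. Choose $r_1$ so that $\omega$ is a unit of $\C[[t]]$ at every
$a\notin\Sigma_1$, and so that $\rho$ has no poles above $\Sigma_1$. Lemma \ref{poles}
with $Z=w$ excludes poles of $\rho$ elsewhere. So $\rho$ is a polynomial.

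At $a\notin\Sigma_0$, equation \eqref{ode} has a solution $s_a\in\C((t))$. At
$a\in\Sigma_0$ it has a solution $c_a\omega\log t+s_a$ with $s_a\in\C((t))$. Subtract
from $s$ the polar parts of all the $s_a$, and then its polynomial part at infinity.
Now $s_a\in\C[[t]]$ for all $a$, and $s=\sum v(y^n)y^{-n-1}$ for a functional
$v\neq0$.

Lemma \ref{poles} with $Z=\rho s_a+Q$ shows that $Q$ has poles only above $\Sigma_0$.
So $u$ has the form \eqref{krall} with $\nu(f)=\res_x(fQ)$. It remains to identify $v$
and to locate the zeros of $\rho$.

For $a\in\Sigma_1$ let $\kappa_a$ be the order of the pole of $g$, and for
$a\in\Sigma_0$ let $\kappa_a=1$. Put
\[
\sigma=\prod_{a\in\Sigma}(y-a)^{\kappa_a},\qquad
\kappa_\infty=\max(0,\deg g+1),\qquad \kappa=\deg\sigma+\kappa_\infty .
\]
Substituting the local solutions in \eqref{ode} shows that $\eta=\sigma h$ is a
polynomial, and so is $\sigma g$. With $\psi=\sigma'+\sigma g$, equation \eqref{ode}
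becomes $(\sigma s)'-\psi s=\eta$. Hence
\begin{equation}\label{pear}
v(\sigma f'+\psi f)=0\qquad\text{for all }f\in\C[y].
\end{equation}

We have $\kappa\ge2$. Otherwise $\deg\sigma\le1$ and $\sigma g$ is constant. Then
$\eta=O(1/y)$, so $\eta=0$ and $s'=gs$. Here $g$ is a constant or a constant multiple of
$1/(y-a)$, and every solution in $\C((1/y))$ is rational. This is a contradiction.

\subsection{Counting the singular points}
Let $\lambda\in\C$ be arbitrary and put $T=L-\lambda$. By (ii), Lemma \ref{index}
applies with $\chi=0$. Relations \eqref{key} and \eqref{sym} hold for $T$ as well. At
every point, $\chi_a\le\dim\ker T|_{\cO_a}\le r$.

Let $a\in\Sigma$. Then \eqref{ode} has a solution $\tilde s\notin\C((t))$ in a
differential extension of $\C((t))$ with constants $\C$. Put
$\tilde S=\rho\tilde s+Q$. The sum $\cO_a+\tilde S\cO_a$ is direct, and by \eqref{key}
\[
T^*(\tilde Sf)=\tilde S\,Tf+Kf .
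\]
So $T^*$ preserves this sum. It acts as $T^*$ on the subspace $\cO_a$ and as $T$ on the
quotient. Its index on the sum is thus $2\chi_a$, while its kernel has dimension at
most $r$. Therefore
\begin{equation}\label{half}
r-\chi_a\ge r/2,\qquad a\in\Sigma .
\end{equation}

Let $e^{\varphi}$ be the exponential factor of $\omega$ at a point of
$\Sigma\cup\{\infty\}$. The degree of $\varphi$ is $\kappa_a-1$ at $a\in\Sigma$ and
$\kappa_\infty$ at infinity. By \eqref{sym} and Lemma \ref{index}, the multisets
$\{\varphi_i+\varphi\}$ and $\{-\varphi_i\}$ coincide. So there is a permutation
$i\mapsto i'$ with $\varphi_i+\varphi_{i'}=-\varphi$. Then
$\deg\varphi_i+\deg\varphi_{i'}\ge\deg\varphi$, and summing over $i$ gives
\begin{equation}\label{irr}
i_a\ge(\kappa_a-1)r/2,\qquad i_\infty\ge\kappa_\infty r/2 .
\end{equation}

Inserting \eqref{half} and \eqref{irr} in \eqref{EP}, we obtain
\begin{equation}\label{count}
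0\le\sum_{a\notin\Sigma}(r-\chi_a)\le\Bigl(1-\frac\kappa2\Bigr)r .
\end{equation}
For $\lambda=\lambda_0$ we have $T1=0$, so $r\ge1$. Hence $\kappa=2$.

This leaves four possibilities: $\sigma$ has two simple zeros, one double zero, one
simple zero, or no zero. An affine change of $y$ turns them into the Jacobi, Bessel,
Laguerre and Hermite rows of the table. The Jacobi and Laguerre exponents vanish on
$\Sigma_0$ and are not integers on $\Sigma_1$. By \eqref{pear}, $v$ is the listed
functional up to a constant, which we absorb in $\rho$.

Finally, let $a\notin\Sigma$. By \eqref{count}, $\chi_a=r$ for every $\lambda$. So
$L^*-\lambda$ maps $\cO_a$ onto itself for every $\lambda$. By \eqref{sym}, the subspace
$w\cO_a$ is invariant under $L^*$, and it has finite codimension. If the quotient
$\cO_a/w\cO_a$ were nonzero, $L^*$ would have an eigenvalue $\lambda$ on it, and
$L^*-\lambda$ would not be onto. Thus $w$ is a unit of $\cO_a$, and $\rho$ has no zeros
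above $a$. This proves (iii).

\section{Construction of the operator $L$}\label{suf}

Assume (iii). A $\Theta$-operator is also a $\theta$-operator, so we may take
$\Theta=\theta$. In the Hermite case $\rho$ is constant and $u(1)\neq0$ forces $N=1$.
The Hermite operator then gives (i). We turn to the other three cases.

We shall express whole blocks of consecutive $P_n$ through one classical polynomial,
with coefficients depending on its eigenvalue. We then replace the eigenvalue by the
classical operator. This last device is familiar from \cite{Reach} and from the Darboux
constructions of Krall polynomials \cite{GHH,GY}.

\subsection{The classical data}
Put $\delta=\deg\sigma$, $g=\omega'/\omega$ and $L_0=\sigma\partial^2+\psi\partial$.
The operator $L_0$ is symmetric for $v$. Its eigenvalues are $\ell_n=n(n+\gamma+1)$,
with $\gamma=\alpha+\beta$ in the Jacobi case and $\gamma=\alpha$ in the Bessel case.
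In the Laguerre case $\ell_n=n$, and we set $\gamma=0$.

By \eqref{res}, $S=\rho s+Q$, where $s=\sum v(y^n)y^{-n-1}$ and $Q$ is rational with
poles only above $\Sigma_0$. The quantity $\eta=\sigma(\partial-g)s$ is a constant. Fix
$e$ such that $\sigma^e/\rho$ and $\sigma^eQ/\rho$ are polynomials in $x$. The functional
$v$ is nondegenerate, since $\pi v=0$ implies $\pi\sigma^eu=0$.

Fix an integer $n_0>|\gamma|+1$. For $n\ge n_0$, the number $\ell_n$ differs from
$\ell_{n'}$ for all other $n'\ge0$. So $L_0$ has a monic eigenpolynomial $p_n(y)$ of
degree $n$, orthogonal to all polynomials of lower degree. By nondegeneracy,
$h_n=v(p_n^2)\ne0$. Let $\hat p_n$ be the polynomial part of $sp_n$. Then
\[
q_n=sp_n-\hat p_n=h_ny^{-n-1}+\cdots .
\]

The adjoint $L_0^*=\partial^2\sigma-\partial\psi=\omega L_0\omega^{-1}$ satisfies
\begin{equation}\label{adj}
L_0^*(sp)=sL_0p+2\eta p'
\end{equation}
for any $p$. The same holds for any other solution of $\sigma(\partial-g)s=\eta$. Taking
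polynomial parts gives $(L_0^*-\ell_n)\hat p_n=2\eta p_n'$.

Let $a\in\Sigma$, and consider $(L_0-\ell)z=f$ or $(L_0^*-\ell)z=f$ in $\C[[t]]$. The
Taylor coefficients of $z$ are found recursively from $z(a)$. At each step one divides
by
\[
(i+1)\bigl(i\sigma'(a)+\psi(a)\bigr)\qquad\text{or}\qquad
(i+1)\bigl((i+2)\sigma'(a)-\psi(a)\bigr),
\]
respectively. These numbers are nonzero by our convention on the exponents.

Let $\phi_a$ and $\phi_a^*$ be the solutions of the two homogeneous equations with value
$1$ at $a$. Choose a solution $z_a$ of $(L_0^*-\ell)z_a=2\eta\phi_a'$ as follows. If
$a\in\Sigma_0$, take $z_a(a)=0$. If $a\notin\Sigma_0$, the equation
$\sigma(\partial-g)s_a=\eta$ has a solution $s_a\in\C[[t]]$, and by \eqref{adj} we can
take $z_a=s_a\phi_a$. The coefficients of $\phi_a,\phi_a^*,z_a$ are polynomials in
$\ell$. At $\ell=\ell_n$,
\begin{equation}\label{loc}
p_n=p_n(a)\phi_a,\qquad \hat p_n=p_n(a)z_a+c_{n,a}\phi_a^*
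\end{equation}
with constants $c_{n,a}$. In particular $p_n(a)\ne0$.

\subsection{Blocks of consecutive polynomials}
Let $k'\le k$ and $n_1\ge n_0$ be integers such that
\begin{equation}\label{kk}
k+k'=N(\delta-1)-1-\deg\rho,\qquad Nn_1+k'\ge1 .
\end{equation}
For $n\ge n_1$ put
\[
V_n=\operatorname{span}\{P_j:\ Nn+k'\le j\le Nn+k\},\qquad d=\dim V_n=k-k'+1 .
\]
Let $\Pi_n$ be the orthogonal projection onto $V_n$.

\begin{lemma}\label{block}
There is a polynomial $f_0$, with $f_0(\ell_n)\ne0$ for all $n\ge n_1$, such that
$\sum_{n\ge n_1}f(\ell_n)\Pi_n$ is a $\theta$-operator for every polynomial $f$
divisible by $f_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a criterion for membership in $V_n$.} Take polynomials $A(x),B(x)$ with
\[
\deg A\le k+eN\delta,\qquad \deg B\le k+eN\delta-N(\delta-1).
\]
Put
\[
U=\sigma^{-e}(A+B\sigma\partial),\qquad
\tilde U=\sigma^{-e}\bigl(A+B\sigma(\partial-g)\bigr),\qquad F=Up_n .
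\]
Then
\begin{equation}\label{G}
G:=SF-\rho\,\tilde Uq_n=QF+\rho\bigl(\tilde U\hat p_n-\eta\sigma^{-e}Bp_n\bigr).
\end{equation}
Both $F$ and $G$ are rational in $x$, with poles only above $\Sigma$. Since
$\deg\sigma g\le1$, the degree bounds and \eqref{kk} give
\[
F=O(x^{Nn+k}),\qquad \rho\,\tilde Uq_n=O(x^{-Nn-k'-1}).
\]
If $F$ and $G$ are polynomials, it follows that $u(x^iF)=0$ for $i<Nn+k'$. So
$F\in V_n$.

Suppose in addition that $F=0$. Then $\rho\,\tilde Uq_n$ is a polynomial vanishing at
infinity, so $Up_n=\tilde Uq_n=0$. This is a linear system for $A,B$, with determinant
$\sigma\bigl(p_n(q_n'-gq_n)-p_n'q_n\bigr)$. At infinity the determinant tends to
$-(2n+\gamma+1)h_n$ if $\delta=2$, and to $-h_n$ if $\delta=1$. Hence $A=B=0$.

\emph{Step 2: removing the poles.} By \eqref{loc}, above $a\in\Sigma$ we have
$F=p_n(a)U\phi_a$ and $G=p_n(a)G_a+c_{n,a}G_a^*$, where
\[
G_a=QU\phi_a+\rho\bigl(\tilde Uz_a-\eta\sigma^{-e}B\phi_a\bigr),\qquad
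G_a^*=\rho\,\tilde U\phi_a^* .
\]
Treat $\ell$ as an indeterminate, and let $A,B$ have coefficients in $\C[\ell]$. We
first require $U\phi_a\in\cO_a$ for all $a\in\Sigma$. Since
$U\phi_a\in\sigma^{-e}\cO_a$, this makes $eN\delta$ linear conditions.

Once they hold, $G_a$ and $G_a^*$ lie in $\rho\sigma^{-e}\cO_a$, and one of the two
already lies in $\cO_a$. Indeed, if $a\notin\Sigma_0$, then $G_a=(Q+\rho s_a)U\phi_a$.
If $a\in\Sigma_0$, then $\phi_a^*=\omega\phi_a/\omega(a)$, so
$G_a^*=\rho\,\omega\,U\phi_a/\omega(a)$. Requiring the other one to lie in $\cO_a$, for
all $a\in\Sigma$, makes $eN\delta-\deg\rho$ further conditions.

The solutions therefore form a $\C[\ell]$-module of rank at least
\[
2(k+eN\delta+1)-N(\delta-1)-(2eN\delta-\deg\rho)=d .
\]
This module is the kernel of a matrix over $\C[\ell]$, and hence a direct summand. So
it contains $d$ elements that remain independent at every value of $\ell$. Let
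$U_1(\ell),\dots,U_d(\ell)$ be the corresponding operators. By Step 1, the polynomials
$U_i(\ell_n)p_n$ form a basis of $V_n$ for every $n\ge n_1$.

\emph{Step 3: passing to operators.} Write $U_i(\ell)=\sum_jU_{ij}\ell^j$ and define
\[
W_i=\sum_jU_{ij}L_0^j\prod_{0\le n<n_1}(L_0-\ell_n).
\]
This operator annihilates the polynomials of degree less than $n_1$. For $n\ge n_1$ it
sends $p_n$ to a nonzero multiple of $U_i(\ell_n)p_n$. So $W_i$ is a differential
operator from $\C[y]$ to $\C[x]$. The finite sum
\[
W_i^\dagger F=\sum_{n\ge n_1}h_n^{-1}\,u(F\cdot W_ip_n)\,p_n
\]
defines a map from $\C[x]$ to $\C[y]$ with $v(p\cdot W_i^\dagger F)=u(F\cdot W_ip)$ for
all $p\in\C[y]$. As $v$ is nondegenerate, \eqref{adc} passes from $W_i$ to
$W_i^\dagger$. Thus $W_i^\dagger$ is a differential operator too.

\emph{Step 4: the Gram matrix.} Let
$\Delta_{ii'}(n)=h_n^{-1}u(W_ip_n\cdot W_{i'}p_n)$. This matrix is invertible for
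$n\ge n_1$, because $u$ is nondegenerate on $V_n$. We show that it is a rational
function of $\ell_n$.

Put $D=W_i^\dagger W_{i'}$ and $J=\lfloor(k-k')/N\rfloor$. The spaces $V_n$ and $V_{n'}$
are orthogonal when $|n-n'|>J$. So $Dp_n$ is a combination of the $p_{n'}$ with
$n'\ge n_1$ and $|n-n'|\le J$, and the coefficient of $p_n$ is $\Delta_{ii'}(n)$. The sum
and the product of $\ell_{n+j}$ and $\ell_{n-j}$ are polynomials in $\ell_n$. Hence
\[
\prod_{0<|j|\le J}(z-\ell_{n+j})=\Psi(z,\ell_n)
\]
for a polynomial $\Psi$ independent of $n$, and
\[
\Psi(L_0,\ell_n)Dp_n=\Delta_{ii'}(n)\,\Psi(\ell_n,\ell_n)\,p_n .
\]
Evaluate this at a point $a\in\Sigma$ and divide by $p_n(a)$. By \eqref{loc}, the left
side becomes a polynomial in $\ell_n$.

We must check that $\Psi(\ell_n,\ell_n)\ne0$ for $n\ge n_1$. This is clear if
$\delta=1$. If $\delta=2$, then $\ell_{n+j}-\ell_n=j(2n+j+\gamma+1)$, so we may assume
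that $\gamma$ is an integer. In that case
\begin{equation}\label{degw}
\deg\rho+N\gamma\ge-1 .
\end{equation}
This is trivial if $\gamma=0$. Otherwise $\Sigma_0$ is empty and
$v(\tau(\rho))=u(1)\ne0$. Now $v(y^i)=0$ for $i\le-\gamma-2$, while
$\deg\tau(\rho)\le(\deg\rho-N+1)/N$, and \eqref{degw} follows. From \eqref{kk} and
\eqref{degw} we get $k-k'\le N(2n_1+\gamma+1)-2$. So $J<2n+\gamma+1$, as required.

Thus $\Delta(n)=\Delta^\circ(\ell_n)$, where $\Delta^\circ$ is a rational matrix that is
finite and invertible at every $\ell_n$ with $n\ge n_1$. Let $f_0$ be the least common
denominator of the entries of its inverse. If $f_0$ divides $f$, then
$E=f\cdot(\Delta^\circ)^{-1}$ is a polynomial matrix, and
\[
\sum_{i,i'}W_i\,E_{ii'}(L_0)\,W_{i'}^\dagger=\sum_{n\ge n_1}f(\ell_n)\Pi_n .
\]
The left side is a $\theta$-operator.
\end{proof}

\subsection{Separation of the eigenvalues}
The operators of Lemma \ref{block} are diagonal in the basis $P_j$. Take $N$
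consecutive large values of $k$, a common $n_1$, and a common monic nonconstant multiple
$f$ of the corresponding $f_0$. Add the $N$ operators, and let $\mu_j$ be the eigenvalues
of the sum.

In passing from $j-1$ to a large $j$, exactly one block begins and exactly one ends. So
$\mu_j-\mu_{j-1}=f(\ell_{n'})-f(\ell_{n''})$, where $n'>n''$ and both tend to infinity
with $j$. The sequence $\operatorname{Re}f(\ell_n)$ is eventually strictly increasing,
and hence so is $\operatorname{Re}\mu_j$. Only finitely many pairs $j<j'$ can therefore
have $\mu_j=\mu_{j'}$.

For such a pair, apply Lemma \ref{block} with $k'=j+1-Nn_1$ and with $n_1$ so large that
$P_{j'}\in V_{n_1}$. No block contains $P_j$. Choose $f$ with $f(\ell_{n_1})\ne0$ and
with $f(\ell_n)=0$ for the other blocks containing $P_{j'}$. The resulting operator has
different eigenvalues at $j$ and $j'$.

We now have finitely many diagonal $\theta$-operators which together separate all pairs
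of indices. In their linear span, each coincidence of two eigenvalues defines a proper
hyperplane. Any operator outside these countably many hyperplanes satisfies (i). This
completes the proof of Theorem \ref{main}.

\section{Positive weights on the real line}

We return to $\theta=x^2$, that is, to the operators
$\sum_k\bigl(a_k(x)+b_k(x)R\bigr)d^k/dx^k$.

\begin{theorem}\label{pos}
Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments.
Its orthogonal polynomials are eigenfunctions of such an operator with distinct
eigenvalues if and only if one of the following holds. Either they are eigenfunctions of
a nonscalar ordinary differential operator, or, after rescaling $x$ and $\mu$, the
measure has one of the densities
\begin{align*}
&|x-c|^{\beta_+}|x+c|^{\beta_-}(1-x)^{\alpha_+}(1+x)^{\alpha_-},&&0<c<|x|<1,\\
&|x|^{\beta}(1-x)^{\alpha_+}(1+x)^{\alpha_-},&&|x|<1,\\
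&|x-c|^{\beta_+}|x+c|^{\beta_-}e^{-x^2},&&0<c<|x|,\\
&|x|^{\beta}e^{-x^2},&&x\in\mathbb R,
\end{align*}
together with possible point masses. All exponents exceed $-1$, the difference
$\alpha_+-\alpha_-$ is an integer, and $\beta_+-\beta_-$ is an odd integer. Arbitrary
nonnegative masses are allowed at $\pm1$ if $\alpha_\pm$ are integers, at $\pm c$ if
$\beta_\pm$ are integers, and at $0$ if $\beta$ is an odd integer. No other masses are
allowed.
\end{theorem}

The first alternative consists of the Hermite, Laguerre and Jacobi measures with the
end-point masses described in \cite{CS}.

\begin{proof}
In Theorem \ref{main}, either $\deg\Theta=1$, which is the first alternative, or
$\Theta=ax^2+b$. Consider the second case.

By \eqref{krall} the moments of $\mu$ are $O(C^nn!)$, so $e^{\epsilon|x|}$ is integrable
for some $\epsilon>0$. A distribution built from $\mu$ by reflection, differentiation and
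multiplication by polynomials thus has a Fourier transform analytic in a strip. It
vanishes if its moments do.

With $e$ as in Section \ref{suf}, the complex measure $\mu_1=(\sigma(\Theta)^e/\rho)\mu$
represents the functional $f\mapsto v(\sigma^e\tau(f))$. Since $\tau$ annihilates even
polynomials, $\mu_1$ is odd. Since $\tau(df/dx)=\partial\,\tau(\Theta'f)$, equation
\eqref{pear} gives
\[
\frac{d}{dx}\bigl(\sigma(\Theta)\mu_1\bigr)=(\psi+e\sigma')(\Theta)\,\Theta'\mu_1 .
\]
Hence, on each component of $\mathbb R\setminus\Theta^{-1}(\Sigma)$, the measure $\mu$ is
a constant times $\rho\,\omega(\Theta)\,dx$.

Oddness forces this constant to vanish on a component containing $0$. In the Jacobi and
Bessel cases it also vanishes on unbounded components, where $\omega$ behaves like a
power. Some constant is nonzero, because the support is infinite. This excludes the Bessel
and Hermite cases. After rescaling, it leaves the set $c<|x|<1$ in the Jacobi case and
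$|x|>c$ in the Laguerre case, with $c\ge0$.

Positivity and integrability make the exponents of the density real and greater than $-1$,
and make $a>0$ in the Laguerre case. By oddness, the density is proportional to
$\operatorname{sgn}(x)\rho(x)|\omega(\Theta(x))|$. It has constant sign exactly when $\rho$
has an odd number of zeros in $[-c,c]$, counted with multiplicity. These are the four
listed densities.

Integration against such a density is a multiple of $v(\tau(\rho f))$, and this functional
is not finitely supported. So the point masses of $\mu$ constitute $\nu$ and lie above
$\Sigma_0$. This gives the stated conditions on the masses. Conversely, each listed measure
has the form \eqref{krall}, and Theorem \ref{main} provides the operator.
\end{proof}

The big $-1$ Jacobi polynomials belong to the first family, with
$\alpha_--\alpha_+=\beta_+-\beta_-=1$. The Chihara polynomials have $\alpha_+=\alpha_-$ and
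$|\beta_+-\beta_-|=1$. The $-1$ Krall--Jacobi polynomials belong to the second family, with
a mass at $0$.

Theorem \ref{main} also gives positive examples on any number of intervals. Let $\theta$ be
a real polynomial for which $\theta^{-1}([0,1])$ consists of $N$ disjoint real intervals, as
in the polynomial mappings of \cite{GVA}. Let $\rho$ vanish only at end points of these
intervals, with odd total multiplicity at the two ends of each gap. Then $\rho/\theta'$ has
constant sign on the intervals, so for $\alpha,\beta>-1$ the weight
\[
|\rho(x)|\,\theta(x)^\alpha\bigl(1-\theta(x)\bigr)^\beta
\]
is of Krall type over $\theta$. Its orthogonal polynomials are therefore eigenfunctions,
with distinct eigenvalues, of a differential operator that involves the $N$ branches of
$\theta^{-1}\circ\theta$ in place of the reflection.

\begin{thebibliography}{99}

\bibitem{AAA} W. Al-Salam, W. R. Allaway and R. Askey, {\it Sieved ultraspherical
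polynomials}, Trans. Amer. Math. Soc. {\bf 284} (1984), 39--55.

\bibitem{BGV} P. Baseilhac, A. M. Gainutdinov and T. T. Vu, {\it Cyclic tridiagonal pairs,
higher order Onsager algebras and orthogonal polynomials}, arXiv:1607.00606.

\bibitem{CY} W. R. Casper and M. Yakimov, {\it The matrix Bochner problem}, Amer. J. Math.
{\bf 144} (2022), 1009--1065.

\bibitem{CG} K. Castillo and G. Gordillo-N\'u\~nez, {\it The manufacture of examples: the
$(-1)$-classical orthogonal polynomials}, arXiv:2605.29792.

\bibitem{CS} K. Castillo and B. Shapiro, {\it The solution of the Bochner--Krall problem},
arXiv:2611.11742.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, {\it Differential equations in the
spectral parameter}, Comm. Math. Phys. {\bf 103} (1986), 177--240.

\bibitem{GVZ} V. X. Genest, L. Vinet and A. Zhedanov, {\it A ``continuous'' limit of the
complementary Bannai--Ito polynomials: Chihara polynomials}, SIGMA {\bf 10} (2014), 038.

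\bibitem{GVA} J. Geronimo and W. Van Assche, {\it Orthogonal polynomials on several
intervals via a polynomial mapping}, Trans. Amer. Math. Soc. {\bf 308} (1988), 559--581.

\bibitem{GHH} F. A. Gr\"unbaum, L. Haine and E. Horozov, {\it Some functions that generalize
the Krall--Laguerre polynomials}, J. Comput. Appl. Math. {\bf 106} (1999), 271--297.

\bibitem{GY} F. A. Gr\"unbaum and M. Yakimov, {\it Discrete bispectral Darboux
transformations from Jacobi operators}, Pacific J. Math. {\bf 204} (2002), 395--431.

\bibitem{KLS} R. Koekoek, P. Lesky and R. Swarttouw, {\it Hypergeometric Orthogonal
Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{KL} K. H. Kwon and D. W. Lee, {\it Characterizations of Bochner--Krall orthogonal
polynomials of Jacobi type}, Constr. Approx. {\bf 19} (2003), 599--619.

\bibitem{Mal} B. Malgrange, {\it Sur les points singuliers des \'equations
diff\'erentielles}, Enseign. Math. {\bf 20} (1974), 147--176.

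\bibitem{PVZ} J. Pelletier, L. Vinet and A. Zhedanov, {\it Continuous $-1$ hypergeometric
orthogonal polynomials}, arXiv:2209.10727.

\bibitem{PS} M. van der Put and M. F. Singer, {\it Galois Theory of Linear Differential
Equations}, Springer, 2003.

\bibitem{Reach} M. Reach, {\it Generating difference equations with the Darboux
transformation}, Comm. Math. Phys. {\bf 119} (1988), 385--402.

\bibitem{SZ} V. Spiridonov and A. Zhedanov, {\it Zeros and orthogonality of the
Askey--Wilson polynomials for $q$ a root of unity}, arXiv:q-alg/9605034.

\bibitem{VYZ} L. Vinet, G.-F. Yu and A. Zhedanov, {\it $-1$ Krall--Jacobi polynomials},
arXiv:1205.7037.

\bibitem{VZ_big} L. Vinet and A. Zhedanov, {\it A limit $q=-1$ for the big $q$-Jacobi
polynomials}, arXiv:1011.1429.

\bibitem{VZ_Bochner} L. Vinet and A. Zhedanov, {\it A Bochner theorem for Dunkl
polynomials}, SIGMA {\bf 7} (2011), 020.

\bibitem{VZ_sieved} L. Vinet and A. Zhedanov, {\it Bispectrality of the sieved Jacobi
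polynomials}, arXiv:2501.12806.

\end{thebibliography}

\end{document}
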